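\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\km}{\mathfrak m}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Two-step nilpotent monodromy via winding numbers]
{Two-step nilpotent monodromy via winding numbers on the quasi-Albanese fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

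\begin{abstract}
We give an elementary proof of the criterion of Cao, Deng, Hacon and P\u{a}un
for a nilpotent local system on a quasi-projective variety to have $2$-step
nilpotent monodromy. Their theorem on special and $h$-special varieties follows
from it as before.

The criterion is deduced from a statement valid for every smooth
quasi-projective variety: loops in a general quasi-Albanese fiber become central
in each torsion-free nilpotent quotient of the fundamental group. The proof uses
no deformation theory, mixed Hodge structures or Malcev completions. It comes
down to the fact that a rational function without zeros or poles on a projective
manifold is constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorems}
Campana \cite{Cam95} asked how far a nilpotent K\"ahler group can be from
abelian. For open varieties, Aguilar Aguilar and Campana \cite{AC25} were led to
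the following problem.

\begin{question}\label{q}
If the fundamental group of a smooth complex quasi-projective variety is
nilpotent, must it contain a $2$-step nilpotent subgroup of finite index?
\end{question}

Call the quasi-Albanese map $a:X\to A$ \emph{$\pi_1$-exact} if it is dominant,
its general fiber $F$ is connected, and the sequence
\begin{equation}\label{eq:exact}
\pi_1(F)\to\pi_1(X)\to\pi_1(A)\to1
\end{equation}
is exact. Cao, Deng, Hacon and P\u{a}un answered Question~\ref{q} under this
hypothesis \cite[Theorem A]{CDHP26}. The aim of this note is a short and
elementary proof of their theorem.

\begin{thmx}[=\,Theorem \ref{thm:main}]\label{A}
Let $X$ be a smooth quasi-projective variety with $\pi_1$-exact quasi-Albanese
map. Suppose that $\varrho:\pi_1(X)\to G(\bC)$ has Zariski dense image in a
connected nilpotent complex linear algebraic group $G$. Then $G'=[G,G]$ lies in
the center of $G$. Thus
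\[
1\to G'\to G\to G/G'\to1
\]
is a central extension of commutative algebraic groups, and $\varrho(\pi_1(X))$
is $2$-step nilpotent.
\end{thmx}

Some hypothesis on $X$ is needed, since Polevoy and Rogov \cite{PR26} have
recently given a negative answer to Question~\ref{q} in general. A different
sufficient condition, in terms of higher Albanese maps, is due to Rogov
\cite{Rog25}.

We know of two earlier proofs of Theorem~\ref{A}. The original one constructs
universal deformations of logarithmic flat connections, using Goldman--Millson
theory and Hodge theory for currents, in order to show that $\pi_1(F)$ has
abelian image. It then passes from abelian to central by means of a variation of
mixed Hodge structure. The second proof, by OpenAI \cite[\S2]{OAI26}, is much
shorter. It compares weights in the Malcev Lie algebras of $\pi_1(F)$ and
$\pi_1(X)$, and so it rests on the existence and functoriality of the
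Morgan--Hain mixed Hodge structure on these Lie algebras \cite{Mor78,Hai87}.
The proof below needs none of these theories. It works with the discrete groups
and their homomorphisms to $\bZ$. Hodge theory is present only through the
logarithmic $1$-forms from which quasi-Albanese maps are built.

The main application of Theorem~\ref{A} is \cite[Theorem B]{CDHP26}.

\begin{thmx}\label{B}
If a smooth quasi-projective variety $X$ is special or $h$-special, then the
image of every representation $\varrho:\pi_1(X)\to\GL_N(\bC)$ is virtually
$2$-step nilpotent.
\end{thmx}

Virtual nilpotency is due to Cadorel, Deng and Yamanoi \cite{CDY25}, who also
showed by an example that the image need not be virtually abelian. Like
\cite{CDHP26,OAI26}, we use their results to pass from Theorem~\ref{A} to
Theorem~\ref{B}. For special $X$, Jiang and Li \cite{JL26} have since obtained
the same conclusion for $\pi_1(X)$ itself, with Theorem~\ref{B} as one of their
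inputs.

\subsection{Results on the quasi-Albanese fiber}
Theorem~\ref{A} follows at once from the next statement, which assumes neither
dominance nor exactness.

\begin{thmx}[=\,Theorem \ref{thm:central}]\label{C}
Let $X$ be any smooth quasi-projective variety, with quasi-Albanese map $a$. Let
$F$ be a connected component of the fiber of $a$ over a general point of
$a(X)$. Then $\pi_1(F)$ has central image in every torsion-free nilpotent
quotient of $\pi_1(X)$.
\end{thmx}

Here is the idea. By induction on the nilpotency class, taking the commutator
with a fixed loop of $X$ is a homomorphism from $\pi_1(F)$ to the center of the
quotient. This homomorphism is invariant under monodromy. It kills the small
loops around the boundary components of $F$, because monodromy can only permute
this finite set. On the other hand, every invariant homomorphism to $\bZ$ has a
multiple that is the winding number of an invertible regular function on $F$
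(Lemma~\ref{lem:unit}). In our situation this function has no zeros or poles at
the boundary, so it is constant and the commutators vanish.

Several ingredients have a history. Lemma~\ref{lem:unit} replaces the degree one
case of Deligne's invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del71}, and
its proof begins with the standard transfer along a multisection. The use of
invariant classes on the Albanese fiber goes back to Campana
\cite[\S4]{Cam01}. The separate treatment of the boundary part and the compact
part of $H_1(F)$ appears, in the language of weights, in Step~4 of the proof of
\cite[Theorem 7.2]{CDHP26}, which builds on \cite{CDY25}. That commutator
calculus can replace a separate proof that $\pi_1(F)$ has abelian image is
already seen in \cite{OAI26}. Here this role is played by the classical argument
of Gr\"un's lemma.

As a byproduct, Corollary~\ref{cor:rep} strengthens the quasi-projective case of
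\cite[Theorem 6.3]{CDHP26}, the result through which deformation theory enters
the original proof. The universal deformations of \cite{CDHP26} are of
independent interest and are not recovered here.

\subsection{Proof of Theorem \ref{B}}
We assume Theorem~\ref{A} and argue as in \cite[\S1.3]{CDHP26}, using the
results recalled in Theorem~\ref{thm:CDY}. Let $G$ be the identity component of
the Zariski closure of $\varrho(\pi_1(X))$. It is nilpotent by
Theorem~\ref{thm:CDY}(iii). Let $Y\to X$ be the finite \'etale cover with
$\pi_1(Y)=\varrho^{-1}(G)$, so that $\varrho(\pi_1(Y))$ is Zariski dense in $G$.
By Theorem~\ref{thm:CDY}(i) and (ii), the quasi-Albanese map of $Y$ is
$\pi_1$-exact. Theorem~\ref{A} shows that the finite index subgroup
$\varrho(\pi_1(Y))$ of $\varrho(\pi_1(X))$ is $2$-step nilpotent. \qed

\section*{Notations and conventions}
\begin{itemize}
\item Varieties are irreducible and defined over $\bC$. Their fundamental groups
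are the topological ones, and are finitely generated.
\item We write $[g,h]=ghg^{-1}h^{-1}$ and $\Gamma'=[\Gamma,\Gamma]$. A group
$\Gamma$ is \emph{$2$-step nilpotent} if $\Gamma'$ is central.
\item A property holds \emph{virtually} if some subgroup of finite index has it.
\end{itemize}

\section{Technical preliminaries}

\subsection{Special and $h$-special varieties}
A smooth quasi-projective variety $X$ is \emph{special} if a log smooth
compactification of it has no fibration of general type in the orbifold sense of
\cite{Cam11}. It is \emph{$h$-special} \cite{CDY25} if the pairs of points joined
by a connected chain of Zariski closures of entire curves are Zariski dense in
$X\times X$. These notions enter only through the following results, which are
not used for Theorems~\ref{A} and~\ref{C}.

\begin{thm}\label{thm:CDY}
Let $X$ be a smooth quasi-projective variety that is special (resp.\
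$h$-special).
\begin{enumerate}
\item[\rm(i)] Every connected finite \'etale cover of $X$ is special (resp.\
$h$-special) \textup{(\cite[Proposition 10.11]{Cam11},
\cite[Lemma 3.2]{CDY25})}.
\item[\rm(ii)] The quasi-Albanese map of $X$ is $\pi_1$-exact
\textup{\cite[Lemma 4.4 and Proposition 4.13]{CDY25}}.
\item[\rm(iii)] Every representation $\pi_1(X)\to\GL_N(\bC)$ has virtually
nilpotent image \textup{\cite[Theorem A]{CDY25}}.
\end{enumerate}
\end{thm}

\subsection{Nilpotent groups}
We use two textbook facts.
\begin{enumerate}
\item[(N1)] If $\Gamma$ is a finitely generated torsion-free nilpotent group with
center $Z$, then $Z\simeq\bZ^n$ for some $n$, and $\Gamma/Z$ is torsion-free
\cite[5.2.17--5.2.19]{Rob96}.
\item[(N2)] A connected nilpotent complex linear algebraic group is the direct
product of a torus and a unipotent group \cite[Theorem 10.6]{Bor91}. Complex
unipotent groups are nilpotent and torsion-free.
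\end{enumerate}

\subsection{Quasi-Albanese maps}
Let $V$ be a smooth quasi-projective variety with a base point. Integration of
logarithmic $1$-forms defines the quasi-Albanese map $a_V:V\to\Alb(V)$. It is an
algebraic morphism to a semiabelian variety and sends the base point to the
origin. Its construction gives the following two properties; see \cite{Iit76}
and \cite[\S3]{Fuj24}.
\begin{enumerate}
\item[(A1)] The map $a_V$ identifies $\pi_1(\Alb(V))$ with
$H_1(V,\bZ)/\mathrm{torsion}$. Hence every homomorphism $\pi_1(V)\to\bZ$ factors
through $\pi_1(\Alb(V))$.
\item[(A2)] For a smooth projective compactification $\ov V$ of $V$, there is an
exact sequence of algebraic groups
\[
1\to(\bC^*)^r\to\Alb(V)\xrightarrow{\,q\,}\Alb(\ov V)\to1
\qquad\text{with}\quad q\circ a_V=a_{\ov V}|_V .
\]
\end{enumerate}
No condition on $\ov V\setminus V$ is needed in (A2), because the Albanese
variety is a birational invariant of smooth projective varieties.

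\section{Invariant homomorphisms on the fiber group}\label{sec:fiber}

In this section $X$ is an arbitrary smooth quasi-projective variety, and
$a:X\to A$ is its quasi-Albanese map.

\subsection{The fibration and its meridians}
Extend $a$ to a morphism $\ov X\to\ov A$ of projective compactifications, where
$\ov X$ is smooth and $D=\ov X\setminus X$ is a simple normal crossing divisor.
Let $\ov X\xrightarrow{p}\ov S\to\ov A$ be its Stein factorization. Let
$\ov M\subset\ov X$ be the closure of a closed point of the generic fiber of
$X\to\ov S$. Then $\ov M\to\ov S$ is surjective and generically finite, and
$\ov M\not\subset D$. By generic smoothness there is a smooth dense Zariski open
set $S\subset\ov S$ such that
\begin{itemize}
\item over $S$, the variety $\ov X$ and all intersections of components of $D$
are smooth over $S$ or empty;
\item $M:=\ov M\cap p^{-1}(S)$ lies in $X$ and is a connected finite \'etale
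cover of $S$.
\end{itemize}
By the first condition, vector fields on $S$ lift to $C^\infty$ vector fields
tangent to every component of $D$. As in Ehresmann's theorem, the pair
$(\ov X,D)$ is therefore $C^\infty$ locally trivial over $S$.

Put $X^\circ=X\cap p^{-1}(S)$. The connected components of the fiber of $a$ over
a general point of $a(X)$ are fibers of $X^\circ\to S$. Fix any fiber $F$ of
$X^\circ\to S$, and take all base points at a point of $F\cap M$. The closure
$\ov F$ is a fiber of $p$, hence a connected projective manifold. Set
\[
\Pi=\pi_1(X^\circ),\qquad \Phi=\operatorname{Im}[\pi_1(F)\to\Pi].
\]
The group $\Pi$ surjects onto $\pi_1(X)$, since $X^\circ$ is a dense Zariski open
subset of the smooth variety $X$. The fibration gives an exact sequence
\begin{equation}\label{eq:fib}
1\to\Phi\to\Pi\to\pi_1(S)\to1 .
\end{equation}

For each irreducible component $E$ of the divisor $\ov F\setminus F$, choose a
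loop in $F$ that runs to a general point near $E$, turns once around $E$, and
returns along the same path. We call its image $\mu_E\in\Phi$ a \emph{meridian}.
The conjugation action of $\Pi$ on $\Phi/\Phi'$ is induced by the monodromy
action on $H_1(F,\bZ)$. Monodromy comes from diffeomorphisms of $\ov F$ that
permute the components $E$. It therefore permutes the finitely many classes
$\pm[\mu_E]\in\Phi/\Phi'$. Hence there is an integer $m\ge1$ such that
\begin{equation}\label{eq:meridian}
[\gamma^m,\mu_E]\in\Phi'\qquad\text{for all }\gamma\in\Pi\text{ and all }E .
\end{equation}

\subsection{Winding numbers}
We call a homomorphism $u$ from $\Phi$ to an abelian group \emph{invariant} if
$u(\gamma\delta\gamma^{-1})=u(\delta)$ for all $\gamma\in\Pi$ and
$\delta\in\Phi$. Let $e$ be the degree of $M\to S$.

\begin{lem}\label{lem:unit}
Let $u:\Phi\to\bZ$ be an invariant homomorphism. There is an invertible regular
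function $f$ on $F$ such that
\begin{equation}\label{eq:winding}
e\cdot u(\delta)=\frac1{2\pi\sqrt{-1}}\int_\delta\frac{df}f
\qquad\text{for every based loop }\delta\text{ in }F .
\end{equation}
If moreover $u$ vanishes on all meridians, then $u=0$.
\end{lem}

\begin{proof}
\emph{Step 1: we extend $e\cdot u$ to $\Pi$.}
The map $\pi_1(M)\to\pi_1(S)$ is injective, with image of index $e$. By
\eqref{eq:fib}, $\Pi_1:=\Phi\rtimes\pi_1(M)$ is a subgroup of index $e$ in $\Pi$.
Since $u$ is invariant, it extends to a homomorphism $u_1:\Pi_1\to\bZ$ that
vanishes on $\pi_1(M)$. Let $g_1,\dots,g_e$ represent the cosets in $\Pi/\Pi_1$,
and write $\gamma g_i\Pi_1=g_{\gamma(i)}\Pi_1$. The transfer of $u_1$ is the
homomorphism
\[
v:\Pi\to\bZ,\qquad
v(\gamma)=\sum_{i=1}^e u_1\bigl(g_{\gamma(i)}^{-1}\,\gamma\,g_i\bigr).
\]
If $\delta\in\Phi$, then $\delta(i)=i$ because $\Phi$ is normal in $\Pi$. Hence
$v(\delta)=\sum_i u(g_i^{-1}\delta g_i)=e\cdot u(\delta)$.

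\smallskip
\noindent\emph{Step 2: we construct $f$.}
Since $a$ contracts $F$, so does $a_{\ov X}$, by (A2) for $X$. Now $\ov X$ is
also a compactification of $X^\circ$. By (A2) for $X^\circ$, the restriction of
$a_{X^\circ}$ to $F$ is therefore a morphism
\[
(f_1,\dots,f_r):F\to(\bC^*)^r\subset\Alb(X^\circ).
\]
By (A1), $v$ comes from a homomorphism $\pi_1(\Alb(X^\circ))\to\bZ$. On
$\pi_1((\bC^*)^r)=\bZ^r$, this homomorphism is given by integers
$n_1,\dots,n_r$. Then $f=f_1^{n_1}\cdots f_r^{n_r}$ satisfies
\eqref{eq:winding}.

\smallskip
\noindent\emph{Step 3: we prove the last assertion.}
View $f$ as a rational function on $\ov F$. By \eqref{eq:winding}, its divisor is
$\sum_E e\cdot u(\mu_E)\,E$. If $u$ kills the meridians, this divisor is zero.
Then $f$ is constant, and $u=0$ by \eqref{eq:winding}.
\end{proof}

\section{Centrality phenomenon}

\subsection{Centrality of the fiber group}
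We keep the notation of \S\ref{sec:fiber}.

\begin{thm}[=\,Theorem \ref{C}]\label{thm:central}
If $\varrho:\pi_1(X)\to\Gamma$ is a surjection onto a torsion-free nilpotent
group, then the image of $\pi_1(F)$ lies in the center $Z$ of $\Gamma$.
\end{thm}

\begin{proof}
We also write $\varrho$ for the induced surjection $\Pi\to\Gamma$. We argue by
induction on the nilpotency class, the case $\Gamma=\{1\}$ being clear. By (N1),
$Z\simeq\bZ^n$ and the induction hypothesis applies to $\Gamma/Z$. It says that
\[
b(\gamma,\delta):=\varrho([\gamma,\delta])\in Z
\qquad\text{for all }\gamma\in\Pi,\ \delta\in\Phi .
\]
Write $Z$ additively. The identities
\[
[gg',h]=g[g',h]g^{-1}\,[g,h],\qquad [g,hh']=[g,h]\,h[g,h']h^{-1}
\]
show that $b:\Pi\times\Phi\to Z$ is a homomorphism in each variable. We must
prove that $b=0$.

\smallskip
\noindent\emph{Step 1: we fix $\delta\in\Phi$.}
The homomorphism $b(\cdot,\delta):\Pi\to\bZ^n$ factors through $\pi_1(X)$,
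because $\varrho$ does. By (A1) it factors through $\pi_1(A)$. Since $a$
contracts $F$, it vanishes on $\Phi$. As $\delta$ is arbitrary, $\varrho(\Phi')$
is trivial.

\smallskip
\noindent\emph{Step 2: we fix $\gamma\in\Pi$.}
The homomorphism $b(\gamma,\cdot):\Phi\to\bZ^n$ is invariant. Indeed,
$\varrho(g\delta g^{-1})$ differs from $\varrho(\delta)$ by the central element
$b(g,\delta)$, so both have the same commutator with $\varrho(\gamma)$. By
\eqref{eq:meridian} and Step~1,
\[
m\cdot b(\gamma,\mu_E)=b(\gamma^m,\mu_E)=0\qquad\text{for all }E .
\]
So $b(\gamma,\cdot)$ vanishes on all meridians. Lemma~\ref{lem:unit}, applied to
each of its $n$ coordinates, gives $b(\gamma,\cdot)=0$.
\end{proof}

\begin{rem}
Since $\varrho(\Phi)$ is central, every homomorphism $\varrho(\Phi)\to\bZ$ gives
an invariant homomorphism on $\Phi$. By Lemma~\ref{lem:unit}, the images of the
meridians therefore generate a subgroup of finite index in the free abelian
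group $\varrho(\Phi)$. In particular $\varrho(\Phi)$ is trivial when $F$ is
compact; compare \cite{Cam95,AC25}. It is not trivial in general. The complement
of the zero section in a line bundle of degree one on an elliptic curve has the
integral Heisenberg group as its fundamental group, and the fiber $F=\bC^*$
generates the center \cite[\S4]{CDY25}.
\end{rem}

\subsection{An application to representation varieties}
The following consequence is not needed for Theorems~\ref{A} and~\ref{B}.

\begin{cor}\label{cor:rep}
Let $R$ be an irreducible component of $\Hom(\pi_1(X),\GL_N(\bC))$ through the
trivial representation. For every $\tau\in R$, the image of $\pi_1(F)$ under
$\tau$ is central in $\tau(\pi_1(X))$.
\end{cor}

\begin{proof}
Let $\cO$ be the coordinate ring of the reduced affine variety $R$. Let $\km$ be
the maximal ideal of the trivial representation, and let
$\sigma:\pi_1(X)\to\GL_N(\cO)$ be the tautological representation. Modulo
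$\km^k$, it takes values in the kernel of $\GL_N(\cO/\km^k)\to\GL_N(\bC)$, which
is a unipotent group. Let $\gamma\in\pi_1(X)$, and let $\delta$ lie in the image
of $\pi_1(F)$. By Theorem~\ref{thm:central},
$\sigma([\gamma,\delta])\equiv1\pmod{\km^k}$ for every $k$. Since $\cO$ is a
Noetherian domain, $\bigcap_k\km^k=0$ by Krull's theorem. Hence
$\sigma([\gamma,\delta])=1$, and it remains to evaluate at $\tau$.
\end{proof}

In \cite[Theorem 6.3]{CDHP26} this image is shown to be abelian when $a$ is
dominant. That result also covers Zariski open subsets of compact K\"ahler
manifolds. Our argument does not, since it needs the multisection $M$.

\section{Two-step nilpotency of the monodromy}

The hypothesis of $\pi_1$-exactness is used only now.

\begin{thm}[=\,Theorem \ref{A}]\label{thm:main}
Let $X$ be a smooth quasi-projective variety with $\pi_1$-exact quasi-Albanese
map. Suppose that $\varrho:\pi_1(X)\to G(\bC)$ has Zariski dense image in a
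connected nilpotent complex linear algebraic group $G$. Then $G'$ is central in
$G$, and $\varrho(\pi_1(X))$ is $2$-step nilpotent.
\end{thm}

\begin{proof}
By (N2), $G=T\times U$ with $T$ a torus and $U$ unipotent. The projection
$\Gamma$ of $\varrho(\pi_1(X))$ to $U$ is torsion-free and nilpotent. Let $F$ be
a general fiber of $a$. As $\pi_1(A)$ is abelian, \eqref{eq:exact} shows that
$\pi_1(X)'$ lies in the image of $\pi_1(F)$. By Theorem~\ref{thm:central},
$\Gamma'$ is central in $\Gamma$. Since $T$ is commutative, the identity
$[g,[h,k]]=1$ holds in $\varrho(\pi_1(X))$. By Zariski density it holds in $G$.
\end{proof}

\end{document}
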